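# Conformally invariant isolines seen from their lowest point, and the tests of compressible surface turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stefanus, Larkin and Goldburg reported that zero-vorticity isolines on the surface of a turbulent tank depart from Schramm–Löwner Evolution (SLE). Their analysis follows the longest isoline of each frame from its lowest point. We determine what this procedure returns for critical percolation, whose isolines are conformally invariant with $\kappa=6$. Near the lowest point the line is described by $\mathrm{SLE}_6(2;2)$, $\mathrm{SLE}_6(4;2)$ or $\mathrm{SLE}_6(2;4)$. We prove that the ensemble diffusivity then lies between 1.83 and 2.50. The measured value was $2.45\pm0.2$. We also prove that the self-averaged diffusivity differs from the ensemble one, that the driving function is not Gaussian, and that Schramm's passage formula fails for every $\kappa>8/3$. Departures of these kinds are therefore not evidence against conformal invariance. We give a corrected driving function that is Brownian.

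## I. Introduction

Turbulence is approximately scale invariant over its inertial range. In two dimensions one may ask whether this symmetry extends to conformal maps, as it does in many equilibrium systems at a critical point.

The question is usually put to the lines on which the vorticity vanishes. Each line is encoded by a real driving function $U(t)$, with $U(0)=0$. For an SLE trace this function is a Brownian motion [1], so that

$$\langle U(t)^2\rangle=\kappa t^{a},\qquad a=1. \tag{1}$$

Bernard, Boffetta, Celani and Falkovich (BBCF) found $\kappa\simeq6$, the value for critical percolation, in simulations of the incompressible inverse cascade [2]. Puggioni *et al.* later found $\kappa=5.7\pm0.2$ in weakly compressible flow [3].

The strongly compressible flow of particles floating on turbulent water has stood as an exception. There Stefanus, Larkin and Goldburg (SLG) measured $\kappa_e=2.45\pm0.2$ from ensemble averages and $\kappa_t=3.9\pm1$ from averages along the lines [4]. The distribution of $U$ was not Gaussian. The passage probability followed $\kappa_e$ while the fractal dimension followed $\kappa_t$, a conflict that they left unexplained.

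BBCF let their curve return to the real axis and slide along it. SLG instead place the axis under the lowest point of the curve. This conditions the curve at every scale, so the data need a different benchmark. The present work derives that benchmark for the percolation class.

The limiting processes that appear are known. $\mathrm{SLE}_\kappa(\rho)$ and conformal restriction are due to Lawler, Schramm and Werner [5]. Werner [6] and Dubédat [7] studied $\mathrm{SLE}_6$ conditioned to avoid the real axis, which Dubédat describes as $\mathrm{SLE}_6(2;2)$. The processes also occur as single strands of several SLE curves with a common target (see [8]). On the lattice, the neighborhood of a cluster's extreme point is described by a half-plane three-arm measure [9]. Our contributions are the limit theorem for the line selected as in the experiment, the bounds on its statistics, and the consequences for the data.

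## II. The law of $U(t)$

A curve growing from the origin in the upper half-plane determines conformal maps $g_t$ obeying

$$\partial_t g_t(z)=\frac{2}{g_t(z)-U(t)} .\tag{2}$$

At time $t$ its height is at most $2\sqrt t$ [10].

Consider a driving function $W$ together with $n=p+q$ real points $x_j$, of which $p\ge1$ lie to its left and $q\ge1$ to its right. Let

$$dW=\sqrt6\,dB+\sum_j\frac{2\,dt}{W-x_j},\qquad dx_j=\frac{2\,dt}{x_j-W},\tag{3}$$

where $B$ is a standard Brownian motion. No $x_j$ ever meets $W$ [11]. Up to any fixed time, the law of (3) is that of $\mathrm{SLE}_6$, restricted to the event that no $x_j$ has been swallowed and weighted by $M_t/M_0$ [12]. Here

$$M=\prod_{\{x,x'\}}|x-x'|^{1/3},\tag{4}$$

and the product runs over all pairs among $W,x_1,\dots,x_n$.

The drift in (3) is minus the gradient of the convex function $-2\sum_j\log|W-x_j|$. As for Dyson's Brownian motion [13], the Euclidean distance between two solutions with the same $B$ therefore never increases. When all starting points shrink to the origin, the solutions converge uniformly to a scale-invariant process adapted to $B$.

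We write $U$ for the limit of $W$ and $\mathbb P_{p,q}$ for its law. The left and right points merge into $V_-=g_t(0^-)$ and $V_+=g_t(0^+)$. This process is $\mathrm{SLE}_6(2p;2q)$. It is generated by a continuous curve that does not return to the axis [11].

Itô's formula gives two sum rules:

$$U+pV_-+qV_+=\sqrt6\,B,\tag{5}$$

$$Q:=U^2+pV_-^2+qV_+^2,\qquad dQ=(6+4n)\,dt+2\sqrt6\,U\,dB.\tag{6}$$

For any starting points, let $X$ and $Y$ be the distances from $W$ to the nearest point on its left and on its right, and put $\Delta=X+Y$. Then $d\Delta=2\Delta\,dt/(XY)$. Since $4XY\le\Delta^2$, every path satisfies

$$\Delta(t)^2\ge16t,\qquad \int_T^{2T}\frac{dt}{XY\Delta^{1/2}}\le\Delta(T)^{-1/2}\le(16T)^{-1/4}.\tag{7}$$

## III. Model

The sign of the vorticity is represented by independent fair colors on hexagons of side $\delta$, arranged in horizontal rows. The frame is a unit square whose bottom edge passes through the centers of a row. Isolines are the connected pieces of the color boundary inside the frame.

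We select the isoline with the most edges and call one of its lowest points the *root*. Ties, and the direction in which the line is followed, may be decided by any rule. Table I lists the types of root. An interior root is the bottom vertex of a hexagon. We join it by a vertical half-edge to the line of centers below it, and use that line as the real axis.

**Table I.** Types of root.

| Root | Branch followed | $(p,q)$ |
|---|---|---|
| On the bottom edge | the only one | $(1,1)$ |
| Interior | right | $(2,1)$ |
| Interior | left | $(1,2)$ |

A root of one of these types is *$d$-deep* if every branch leaving it climbs to height $d$ above the axis.

We use two groups of published results on percolation.

**(P1) Crossing and arm estimates** [14]. The Russo–Seymour–Welsh (RSW) bounds hold. In a half-plane, two or three arms of alternating color join radii $s$ and $r$ with probability at most $Cs/r$ or $C(s/r)^2$, respectively. The bulk two-arm probability is quasi-multiplicative and has exponent $1/4$. By conformal invariance [15] and the map $z\mapsto z^2$, the two-arm bound in a quadrant is $C(s/r)^2$ in the limit $\delta\to0$.

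**(P2) Convergence to $\mathrm{SLE}_6$** [15]. Remove from the lattice half-plane a uniformly bounded set of hexagons attached to its boundary, and map the rest conformally to the half-plane with normalization $z+o(1)$. Suppose the images of finitely many marked boundary points converge as $\delta\to0$. Start an interface at one of them, with opposite boundary colors on its two sides. Its driving function converges in law to that of $\mathrm{SLE}_6$. Jointly, the first time it touches the boundary beyond another marked point converges to the swallowing time of that point.

## IV. Results and Discussion

**Theorem 1.** *The probability that the selected root is not $d$-deep tends to zero when $\delta\to0$ and then $d\to0$.*

*Fix a small $d$, retain the frames with a $d$-deep root, and put $T=d^2/16$. The joint law of the type and of $U$ on $[0,T]$ is tight as $\delta\to0$. In every subsequential limit, conditionally on the type $(p,q)$, the law of $\lambda^{-1/2}U(\lambda t)$ tends to $\mathbb P_{p,q}$ as $\lambda\to0$. The convergence holds in total variation on bounded time intervals, and all moments at a fixed time converge.*

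Between the mesh and the frame size, the ensemble is thus a mixture of three laws. The next result holds whatever the weights of the mixture.

**Theorem 2.** *For any mixture of $\mathbb P_{1,1}$, $\mathbb P_{2,1}$ and $\mathbb P_{1,2}$:*

1. *$\langle U(t)^2\rangle=\kappa_e t$ with $1.83<\kappa_e<2.50$. For edge roots alone, $1.83<\kappa_e<2.17$. For interior roots alone, $2.10<\kappa_e<2.50$.*
2. *The self-averaged diffusivity at short lags is $\kappa_t=6$, and the curve has dimension $1+\kappa_t/8$.*
3. *$U(t)/\sqrt{\kappa_e t}$ is not a standard Gaussian variable.*
4. *The probability $P(\theta)$ that $e^{i\theta}$ lies to the right of the curve satisfies $1-P(\theta)\le\theta^2$.*

### The selected line

The main step is to bound all deep roots at once. This removes any need to know how selection by length biases the line. In this step $C$ may depend on $d$.

**Lemma.** *Let $A$ be a closed subset of $C[0,T]$. Let $N(A)$ count the rooted isolines of type $(p,q)$ that are $d$-deep and have $U\in A$. Then*

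$$\limsup_{\delta\to0}\,\langle N(A)\rangle\le C\,\mathbb P_{p,q}(A).\tag{8}$$

*Proof.* Take type $(2,1)$ and fix $r\ll d$.

*Counting roots.* At each of the $O(\delta^{-2})$ possible roots, reveal both branches until they reach distance $r$. If both stay above the axis, there are three alternating arms in a half-plane. By (P1), the expected number of such starting configurations is at most $Cr^{-2}$.

Condition on one configuration. The unrevealed colors remain independent. Mapping out the revealed pieces sends $0^-$, the left tip, the right tip and $0^+$ to points $x_1\le x_2\le W\le x_3$, all within $Cr$ of the origin. Continue the right branch, and let $W(t)$ be its driving function in this domain.

*Comparing $W$ and $U$.* Under the Löwner maps of the right branch alone, the revealed left piece has harmonic measure $O(r)$ from infinity, and hence diameter $O(r)$. Removing it moves points by $O(r)$ and changes capacities by $O(r^2)$ [10]. Therefore $U(t)=W(t')+O(r)$ for some $t'\ge0$ with $t-Cr^2\le t'\le t$. So $U\in A$ implies that $W$ belongs to the closed set

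$$A_r=\{f:\ \operatorname{dist}(f,A)\le Cr+\operatorname{osc}(f;Cr^2)\},$$

where $\operatorname{osc}$ is the modulus of continuity on $[0,T]$.

*Survival of both branches.* Grow the right branch to a time $t\in[T,2T]$, and then the left branch for a further time $T$. The total height is at most $2\sqrt{3T+Cr^2}<d$.

Take as the lattice boundary the first row of hexagons wholly below the axis. If the root is $d$-deep, neither branch touches the boundary beyond a neighboring marked point during this growth. Such a contact would either take the line below the axis, or enclose the whole line in a circuit of one color and of height less than $d$. Before such a contact, each branch is an interface of the kind in (P2).

For $\mathrm{SLE}_6$, the gap to a marked point is a multiple of a Bessel process of dimension $5/3$. A gap $x$ therefore survives for time $T$ with probability at most $Cx^{1/3}$. Applying this to the left branch bounds the conditional probability of contributing to $N(A)$, as $\delta\to0$, by

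$$C\,\mathbb E_{\mathrm{SLE}_6}\!\left[(x_2(t)-x_1(t))^{1/3};\ W\in A_r,\ \text{no }x_j\text{ swallowed by time }t\right].\tag{9}$$

To make the bound uniform, choose for each $\delta$ the configuration with the largest conditional probability, and pass to a subsequence along which the marked points converge. If two limiting points coincide, the survival probability vanishes. We may therefore assume that they are distinct.

*Change of measure.* By (4), expression (9) equals

$$CM_0\,\mathbb E^*\!\left[(x_2(t)-x_1(t))^{1/3}/M_t;\ W\in A_r\right],$$

where the star refers to the process (3). There are six pairs of points, so $M_0\le Cr^2$. Also,

$$\frac{M_t^3}{x_2-x_1}\ge X^2Y\Delta^2\ge(XY\Delta^{1/2})^2 .$$

The weight in the expectation is thus at most $1+(XY\Delta^{1/2})^{-1}$. The event $W\in A_r$ does not depend on $t$. Averaging over $t\in[T,2T]$ and using (7) gives the bound $Cr^2\,\mathbb P^*(W\in A_r)$.

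The factor $r^2$ cancels the number $Cr^{-2}$ of starting configurations. By the contraction property, $W$ stays within $Cr$ of a process with law $\mathbb P_{2,1}$. After enlarging the constant in $A_r$, the left side of (8) is at most $C\,\mathbb P_{2,1}(A_r)$. The sets $A_r$ decrease to $A$ as $r\to0$, which proves (8).

Type $(1,2)$ follows by reflection. For type $(1,1)$ there are $O(\delta^{-1})$ possible roots and two arms, so at most $C/r$ configurations on average. There are three marked points, $M_0\le Cr$, and there is no left branch. The weight is $(XY\Delta)^{-1/3}$, whose time average is again bounded by (7). ∎

*Proof of Theorem 1.* We first show that the longest line is macroscopic. Let $\pi(s)$ be the probability that a given edge lies on an interface reaching distance $s$, and set $\ell(s)=(s/\delta)^2\pi(s)$. By (P1),

$$s^2\ell(1)\le\ell(s)\le Cs^{3/2}\ell(1).$$

The number of such edges in a box of side comparable to $s$ has mean of order $\ell(s)$. Summing over dyadic separations and using quasi-multiplicativity bounds its second moment by $C\ell(s)^2$. Hence the probability that some line of diameter below $\epsilon$ has more than $\eta\ell(1)$ edges is at most

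$$C\eta^{-2}\sum_{s\le\epsilon\ \mathrm{dyadic}}s^{-2}s^3\le C\epsilon/\eta^2 .$$

Conversely, the number of interfaces carrying the counted edges in a box is tight, by RSW. The second-moment inequality then shows that each box meets a line with at least $c\ell(s)$ edges, with probability bounded below. Well-separated boxes give independent trials. So the longest line has more than $\eta\ell(1)$ edges with probability tending to one as $\eta\to0$. Its diameter therefore exceeds $\epsilon$ with probability tending to one as $\epsilon\to0$.

Suppose the root of such a line is within $s$ of a vertical side of the frame. Then there are two arms in a quadrant whose corner is one of $O(1/s)$ points. This has limiting probability $O(s/\epsilon^2)$.

By RSW, the probability that an interface of diameter at least $s$ fits in a horizontal strip of height $d$ is at most $Cd^{-2}e^{-cs/d}$. The same estimate, with $(\epsilon,s)$ in place of $(s,d)$, excludes a root within $s$ of the top. Outside these events each branch reaches distance $s$ and so climbs to height $d$. Choosing $d\ll s\ll\epsilon$ proves the first assertion.

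Next, apply (8) to the sets $\{\operatorname{osc}(f;h)\ge\epsilon\}$. This gives tightness. Applied to closed neighborhoods of an arbitrary closed set, (8) shows that the part of any limit with type $(p,q)$ has a bounded density $F$ with respect to $\mathbb P_{p,q}$.

The density of its restriction to $[0,\lambda]$ is the conditional expectation of $F$ given $U$ on that interval. Since $U$ is adapted to $B$, Blumenthal's zero-one law and reverse martingale convergence show that this density tends to a constant in $L^2$. Scale invariance gives convergence in total variation. The Cauchy–Schwarz inequality and the bound (14) below give convergence of moments. ∎

We now prove Theorem 2, one test at a time. By reflection it is enough to treat types $(1,1)$ and $(2,1)$.

### The ensemble average

Scale invariance gives $\langle U(t)^2\rangle=\kappa_e t$. To bound $\kappa_e$ we compute moments by stationarity, a method used for ordinary SLE by Kemppainen [16]. Define

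$$u=\frac{X-Y}{\Delta},\qquad y=\frac{V_-+V_+}{\Delta},\qquad\sigma=\frac{16t}{\Delta^2}.$$

Then $|u|\le1$, $|y|\le1$, $0<\sigma\le1$ and $U=\Delta(u+y)/2$. In the time $s=\log\Delta$, for which $ds=\sigma\,dt/(2t(1-u^2))$, Eq. (3) gives the generator

$$G=\tfrac32(1-u^2)\partial_u^2+\big(p-q-(n+2)u\big)\partial_u+(u-y)\partial_y+2(1-u^2-\sigma)\partial_\sigma .$$

The law of $(u,y,\sigma)$ does not depend on $t$. Write $[f]=\langle\sigma f/(1-u^2)\rangle$. Since $\langle\log\Delta(t)\rangle=\text{const}+\tfrac12\log t$, we have $[1]=1$. Itô's formula on $1\le t\le2$ gives $[Gf]=0$ for every polynomial $f$. Thus $m_{ijk}=[u^iy^j\sigma^k]$ satisfies

$$\begin{aligned}\big(\tfrac32i(i-1)+(n+2)i+j+2k\big)m_{ijk}={}&\tfrac32i(i-1)m_{i-2,j,k}+(p-q)\,i\,m_{i-1,j,k}\\&+j\,m_{i+1,j-1,k}+2k\,(m_{i,j,k-1}-m_{i+2,j,k-1}).\end{aligned}\tag{10}$$

Induction on $k$, then $j$, then $i$ determines every $m_{ijk}$ as a rational number. For a polynomial $h(u,y)$ we obtain

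$$I_1=\langle h\sigma\rangle=[h(1-u^2)],\qquad I_2=\langle h\sigma^2\rangle=[h\sigma(1-u^2)].$$

**Table II.** Values given by (10), rounded to six decimals.

| $h$ | $I_1$, type (1,1) | $I_2$, type (1,1) | $I_1$, type (2,1) | $I_2$, type (2,1) |
|---|---|---|---|---|
| $1$ | 0.727273 | 0.539696 | 0.738462 | 0.556345 |
| $(u+y)^2$ | 0.217195 | 0.149247 | 0.251521 | 0.173824 |
| $(y-\frac{p-q}{n})^2$ | 0.037515 | 0.025308 | 0.042074 | 0.032680 |
| $1-y$ | | | 0.600000 | 0.459482 |
| $1+y$ | | | 0.876923 | 0.653208 |

For $h\ge0$ and $\beta>0$, Hölder's inequality gives

$$\langle h\sigma^{-\beta}\rangle\ge I_1(I_1/I_2)^{1+\beta}.\tag{11}$$

The Cauchy–Schwarz inequality gives

$$\langle\sigma^{-1}\rangle=1+\Big\langle\frac{1-\sigma}{\sigma}\Big\rangle\ge1+\frac{\langle1-\sigma\rangle^2}{\langle\sigma(1-\sigma)\rangle}.\tag{12}$$

Set $t=1$ and $\bar V=(pV_-+qV_+)/n$. Then

$$U^2=\frac{4(u+y)^2}{\sigma},\qquad\bar V^2=\frac4\sigma\Big(y-\frac{p-q}{n}\Big)^2,\qquad\Delta^2=\frac{16}{\sigma}.$$

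Equations (11) and (12) yield

$$\begin{aligned}(1,1):&\quad\kappa_e>1.839,&&\langle\bar V^2\rangle>0.3297,&&\langle\Delta^2\rangle>22.344,\\(2,1):&\quad\kappa_e>2.106,&&\langle\bar V^2\rangle>0.2789,&&\langle\Delta^2\rangle>22.009.\end{aligned}$$

The average of the sum rule (6) is

$$\kappa_e=6+4n-n\langle\bar V^2\rangle-\frac{pq}{n}\langle\Delta^2\rangle.\tag{13}$$

Inserting the lower bounds gives $\kappa_e<2.169$ for type $(1,1)$ and $\kappa_e<2.491$ for type $(2,1)$. This proves part 1.

### The self-average and the dimension

By (5), $U$ differs from $\sqrt6B$ by a continuous process of finite variation. For any $T'>0$ it follows that, in probability,

$$\lim_{t\to0}\frac1{tT'}\int_0^{T'}\big(U(t_0+t)-U(t_0)\big)^2dt_0=6 .$$

After any positive time, the curve is locally absolutely continuous with respect to $\mathrm{SLE}_6$. Its dimension is therefore $7/4$ [17]. This proves part 2.

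### The distribution of $U$

Since $V_-\le U\le V_+$, we have $U^2\le Q/2$. Equation (6) then bounds the drift of $Q^k$ by $k(4n+6k)Q^{k-1}$. Localization and induction give

$$\langle U(t)^{2k}\rangle\le t^k\prod_{j=1}^k(2n+3j).\tag{14}$$

A centered Gaussian of variance $\kappa_et$ has moments $t^k\prod_{j\le k}\kappa_e(2j-1)$. These exceed (14) for large $k$, because $2\kappa_e>3$. This proves part 3.

The mean need not vanish either. For type $(2,1)$ at $t=1$, we have $|V_\pm|=2(1\pm y)\sigma^{-1/2}$. Equation (11) gives $\langle|V_-|\rangle>1.790$ and $\langle V_+\rangle>2.728$, while (13) gives $\langle\Delta\rangle<4.753$. By (5),

$$\langle U\rangle=3\langle|V_-|\rangle-\langle\Delta\rangle=2\langle\Delta\rangle-3\langle V_+\rangle .$$

Hence $0.39<\langle U(t)\rangle/\sqrt{\kappa_et}<0.92$.

SLG counted a normalized mean of 0.6 as evidence against conformal invariance of their nonzero isolines. Our model does not describe those lines. It does show that conformally invariant lines, followed in a consistent direction from an interior root, have a mean of this size.

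### The passage probability

Let $K$ be the arc $\{e^{i\varphi}:0\le\varphi\le\theta\}$, and let $h_t$ be the normalized conformal map that removes $g_t(K)$. Following the restriction argument of [5], set

$$R_t=\prod_{\{x,x'\}}\left(\frac{h_t(x)-h_t(x')}{x-x'}\right)^{1/3}\in[0,1].$$

The pairs are those of (4), and the quotient is read as a derivative when two points coincide.

By the locality of $\mathrm{SLE}_6$ [5], the product of the numerators is a local martingale for $\mathrm{SLE}_6$ until $K$ is hit. The weighting (4) therefore makes $R_t$ a bounded martingale for the process (3). Its drift also vanishes for coincident points, by continuity.

When the curve hits $K$, its right side is cut off from infinity, so the factor for the pair $(U,V_+)$ tends to zero. Optional stopping gives

$$\mathbb P(\text{the curve misses }K)\ge R_0=h_0'(0)^{n(n+1)/6}.$$

The map $w=(z-1)/(z+1)$ sends $K$ to a vertical slit of height $\tan(\theta/2)$. Removing this slit with $\sqrt{w^2+\tan^2(\theta/2)}$ gives $h_0'(0)=\cos^4(\theta/2)$.

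A curve that misses $K$ leaves $e^{i\theta}$ on its right. For all three types, therefore,

$$P(\theta)\ge\cos^8(\theta/2)\ge1-\theta^2 .$$

This proves part 4 and completes the proof of Theorem 2. ∎

Schramm's formula [1] gives $1-P(\theta)\propto\theta^{8/\kappa-1}$ at small angles. It cannot hold here for any $\kappa>8/3$. Since $\kappa_e<8/3<\kappa_t$, the passage probability must reject $\kappa_t$, although the dimension follows $\kappa_t$. This is the conflict that SLG observed.

### Comparison with the experiment

**Table III.** The usual benchmark, the benchmark derived here, and the zero-vorticity data of Ref. [4].

| Test | $\mathrm{SLE}_6$ | Percolation from the lowest point | Floaters |
|---|---|---|---|
| Ensemble exponent $a_e$ | 1 | 1 | 0.97 |
| $\kappa_e$ | 6 | between 1.83 and 2.50 | $2.45\pm0.2$ |
| Self-averaged exponent $a_t$ | 1 | 1 at short lags | $1.2\pm0.1$ |
| $\kappa_t$ | 6 | 6 at short lags | $3.9\pm1$ |
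| $U/\sqrt{\kappa_et}$ standard Gaussian | yes | no | no |
| $P(\theta)$ | fits $\kappa=6$ | excludes $\kappa>8/3$ | fits $\kappa_e$, not $\kappa_t$ |
| Dimension | $1+\kappa/8$ | $1+\kappa_t/8$ | nearer $1+\kappa_t/8$ |

The measured $\kappa_e$ lies inside the predicted interval, which involves no fitted parameter. The measured $\kappa_t$ and $a_t$ each remain about two standard deviations from their limiting values, and we do not explain this. Our theorems concern scales far above the mesh and far below the frame size, a range that is narrow on the experimental grid of $160\times160$ points.

Equation (5) supplies a test that can be run on the same data. One records the type of each root and carries the points $0^\pm$ through the maps already used to compute $U$. For percolation isolines, the combination

$$U(t)+p\,g_t(0^-)+q\,g_t(0^+)$$

is, in the limit of Theorem 1, a Brownian motion with diffusivity 6. Its distribution is Gaussian, and its two averages agree.

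## V. Summary

We have determined the law of the longest percolation isoline near its lowest point. This conformally invariant model gives unequal diffusivities, a non-Gaussian driving function, and a passage probability at odds with its dimension, as the floaters do. Its ensemble diffusivity lies between 1.83 and 2.50, compared with the measured $2.45\pm0.2$.

These results do not prove that surface turbulence is conformally invariant. They show that the principal departures reported for it also arise from the choice of origin alone, and they provide a test that accounts for that choice.
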